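\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title{Normal Subgroups and Exponentially Closed Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\pa{{\sf PA}}
\def\aca{{\sf ACA}_0}
\def\ifix{I_{\rm fix}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ar}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Scl}{Scl}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\begin{abstract}
Let $\MM$ be a countable, recursively saturated model of Peano Arithmetic. We prove (Theorem~2.1) that if $g$ is a nontrivial automorphism of $\MM$ and $I$ is the largest cut that $g$ fixes pointwise, then every automorphism fixing $I$ pointwise is a product of $96$ conjugates of $g$ and $g^{-1}$. This confirms Kaye's 1994 conjecture on the normal subgroups of $\Aut(\MM)$ (Corollary~2.4). It also determines the form of all subnormal subgroups (Corollary~2.3) and shows that $\Aut(\MM)$ is perfect (Corollary~2.5).
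\end{abstract}

\maketitle

A theorem of Smory\'nski \cite{smo} tells which initial segments of a countable, recursively saturated model $\MM \models \pa$ can be left in place by an automorphism. For $g$ in $G = \Aut(\MM)$, let
$$
\ifix(g) = \{a \in M : gx = x \mbox{ for all } x \leq a\}.
$$
If $g \neq 1$, then $\ifix(g)$ is an exponentially closed cut, since an automorphism fixing $[0,a]$ pointwise fixes the code of each definable subset of $[0,a]$. Smory\'nski showed that every exponentially closed cut is $\ifix(g)$ for some $g$. A cut $I$ gives rise to two subgroups,
$$
G_{(I)} = \{g \in G : \ifix(g) \supseteq I\}, \qquad G_{(>I)} = \{g \in G : \ifix(g) \supsetneq I\},
$$
and both are normal when $I$ is {\bf invariant}, that is, when $gI = I$ for all $g \in G$. Kaye \cite{kaye} proved that every nontrivial {\em closed} normal subgroup of $G$ is $G_{(I)}$ for an invariant, exponentially closed cut $I$. He conjectured there that every other nontrivial normal subgroup is $G_{(>I)}$ for such a cut.

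Schmerl \cite{cns} gave another proof of Kaye's theorem, and Nurkhaidarov \& Shochat \cite{ns} carried the theorem over to saturated models. Recently Bahrami \cite{bah} extended it to the groups $G_{(I)}$ with $I$ strong and deduced that their proper normal subgroups are meager. She records the conjecture as still open. These results identify the closure of a normal subgroup, but they leave undecided which automorphisms belong to a dense one.

We prove the conjecture for all countable, recursively saturated models of \pa. It follows from Theorem~2.1, according to which a single nontrivial $g$ generates $G_{(\ifix(g))}$ as a normal subgroup, with a bound on the number of conjugates. No strength assumption is made on any cut, and Kaye's theorem is not used. Among the consequences are that $G_{(I)}/G_{(>I)}$ is simple for every exponentially closed cut $I$, and that $G$ has exactly three normal subgroups when $\MM$ is a model of true arithmetic (Corollaries~2.5 and~2.6).

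The method for working over $I$ has parallels in Schmerl's study \cite{cod} of coded sets in cofinal extensions. There, a type is reached through $\MM$-finite approximations whose sizes stay above $I$. Deciding a formula for all parameters from $I$ costs an exponential, and the cut absorbs that cost. In particular, Ramsey's Theorem with elementary bounds remains available \cite[Lemma~3.2]{cod}. Moreover, points are reserved at the nodes of an $\MM$-finite tree before it is known which path will be followed \cite[Lemma~2.1.1]{cod}. We use similar exponential bounds, and also trees, in studying the types of the pairs $(x,gx)$.

The passage from density to generation is the Baire category argument of Lascar \cite{las}, as developed by Macpherson \& Tent \cite{mt} and Tent \& Ziegler \cite{tz}. Those authors obtain density from an independence relation. We obtain it from a counting theorem, Theorem~3.2, whose proof borrows from spectral regularity lemmas \cite{fk,sz} and from color reduction in distributed computing \cite{lin,fhk,maus}.

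\bigskip

{\bf \S1.\@ Preliminaries.} Throughout, $\MM$ is a countable, recursively saturated model of $\pa$ and $G = \Aut(\MM)$. General references are \cite{ks} and \cite{kot}. Cuts are proper. Tuples of standard length are identified with their codes under the usual quadratic pairing function, and $\MM$-finite objects with their codes. Every $s \in M$ codes a sequence, whose $c$-th term is $s(c)$; we put $s(c) = 0$ when $c$ is out of range. For a set $Z$, let $(Z)_t = \{y : (t,y) \in Z\}$. The Skolem closure of $a$ is $\Scl(a)$.

Let $2_0(x) = x$ and $2_{m+1}(x) = 2^{2_m(x)}$. Subsets of $[0,m)$ have codes below $2^m$. If $m$ is nonstandard, then sequences of length at most $m$ with terms below $m$ have codes below $2_2(m)$.

Fix an exponentially closed cut $I$, and let $H = G_{(I)}$. This is a Polish group in which the stabilizers $H_a$, for $a \in M$, form a neighborhood basis at the identity. Write $a \sim b$ if $ha = b$ for some $h \in H$, and $a \sim_B b$ if $ha = b$ for some $h \in H_B$.

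A statement holds for {\bf all small} $e$ if there is $e^* > I$ such that it holds whenever $I < e < e^*$. If $e^* > I$, $m < \omega$ and $h \in H$, then $2_m(e) < e^*$ and $he < e^*$ for all small $e$. If $Z$ is an $\MM$-finite set and $h \in H$, then $Z$ and $hZ$ have the same trace on $I$, so by overspill they agree below some $e > I$.

Let $\varphi_0(x,u), \varphi_1(x,u), \ldots$ be a recursive list of the $2$-ary formulas without parameters. For $n < \omega$, let $\tau_{n,e}(a)$ be the code of
$$
\{nu + j : j < n, \ u < e, \ \MM \models \varphi_j(a,u)\}.
$$
For each $n$, this is a definable function of $a$ and $e$, and $\tau_{n,e}(a) < 2^{ne}$. Write $a \equiv_{n,e} b$ if $\tau_{n,e}(a) = \tau_{n,e}(b)$, and $a \equiv_e b$ if this is so for all $n < \omega$. If $a \equiv_e b$, then $t(a) \equiv_e t(b)$ for each Skolem term $t$, and $ha \equiv_{he} hb$ for each $h \in G$.

The first lemma is a form of the back-and-forth lemma of Kotlarski, Smory\'nski and Vencovsk\'a (see \cite[Chap.~8]{ks}).

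\bigskip

{\sc Lemma 1.1}: {\em Suppose that $a,b \in M$ and $e > I$.
\begin{itemize}
\item[(1)] If $a \equiv_{2_2(e)} b$, then for every $x$ there is $y$ with $(a,x) \equiv_e (b,y)$.
\item[(2)] If $a \equiv_{2^e} b$ and $u < e$, then $(a,u) \equiv_e (b,u)$.
\item[(3)] $a \sim b$ iff $a \equiv_{e'} b$ for some $e' > I$.
\item[(4)] If $h \in H$, then for all small $e'$ and all $u < e'$ we have $(a,u) \equiv_{e'} (ha,u)$ and $h^{-1}u \sim_a u$.
\end{itemize}}

\bigskip

{\it Proof}. (1) Given $n$, let $v = \tau_{n,e}(a,x)$. The assertion $\exists y[\tau_{n,e}(a,y) = v]$ involves only the parameter $(e,v) < 2_2(e)$ besides $a$, so it also holds of $b$. Apply recursive saturation.

(2) A pair of numbers below $e$ is below $2^e$.

(3) If $a \equiv_{e'} b$, then (1) supports a back-and-forth construction in which the subscript stays above $I$ at every stage. The resulting automorphism fixes $I$ pointwise. Conversely, let $b = ha$ with $h \in H$, and fix $a_0 > I$. By recursive saturation there is an $\MM$-finite $Z$ such that $(j,u) \in Z$ iff $\varphi_j(a,u)$, whenever $j < \omega$ and $u < a_0$. The set $hZ$ does the same for $b$ and $u < ha_0$. Since $Z$ and $hZ$ agree below some element above $I$, we get $a \equiv_{e'} b$ for all small $e'$.

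(4) The first assertion follows from (3) and (2). It implies that $(a,h^{-1}u) \sim (ha,u) \sim (a,u)$. \qed

\bigskip

Write $a \ll d$ if $t(a) < d$ for every Skolem term $t$. The set of all $a \ll d$ is an initial segment closed under Skolem terms. Call $g \in G$ {\bf descending} if for every $a$ there is $d$ such that $a \ll d$ and $gd \ll d$. Conjugates of descending automorphisms are descending. The next lemma is Kotlarski's Moving Gaps Lemma (see \cite{kot}).

\bigskip

{\sc Lemma 1.2}: {\em If $g \neq 1$, then $g$ or $g^{-1}$ is descending.}

\bigskip

{\it Proof}. Otherwise there is $a$ such that neither $gx \ll x$ nor $x \ll gx$ holds for any $x \gg a$. Suppose that $g$ moves a point below $m$. By recursive saturation there is a sequence $F$ such that $a \ll F(0)$ and $F(j) \ll F(j+1)$ for all $j < 2m$. If $j < m$, then the element $(gF)(2g(j)+1) = g(F(2j+1))$ lies strictly between $F(2j)$ and $F(2j+2)$. Hence $g(j)$ is the unique $j' < gm$ for which $F(2j) < (gF)(2j'+1) < F(2j+2)$. So $g$ is definable on $[0,m)$, and by induction it is the identity there, a contradiction. \qed

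\bigskip

Call $g \in H$ {\bf mixed} if, for every $e > I$, some point between $I$ and $e$ is fixed by $g$ and some such point is moved by $g$. Inverses and $H$-conjugates of mixed automorphisms are mixed. To obtain one, we use Ehrenfeucht's Lemma \cite{ehr}: if $c$ and $c'$ have the same type over $a$ and $c' \in \Scl(a,c)$, then $c = c'$.

\bigskip

{\sc Lemma 1.3}: {\em If $\ifix(g) = I$, then there is $h \in H$ such that $g^{-1}h^{-1}gh$ is mixed.}

\bigskip

{\it Proof}. Fix $e > I$. The set of $h \in H$ for which the commutator fixes some point between $I$ and $e$ is open, and so is the set of $h$ for which it moves some such point. By the Baire Category Theorem, it suffices to show that both sets are dense.

Let $h_0 \in H$ and $a \in M$. By Lemma~1.1(4), all small $c$ satisfy $(a,c,gc) \sim (h_0a,c,gc)$ and $c \sim_a gc$. Choose such a $c < e$ that $g$ moves. There is $h_1 \in H$ that agrees with $h_0$ at $a$ and fixes $c$ and $gc$. The commutator formed with $h_1$ fixes $c$.

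Next, choose $e' > I$ with $(a,c) \equiv_{2_2(e')} (a,gc)$. We claim that some $y \neq gc$ satisfies $(a,c,y) \equiv_{e'} (a,c,gc)$. If not, then by recursive saturation there are $n < \omega$ and $v < 2^{ne'}$ such that $gc$ is the only $y$ with $\tau_{n,e'}(a,c,y) = v$. Then $gc \in \Scl(a,e',v,c)$, although $c$ and $gc$ have the same type over $(a,e',v)$. This contradicts Ehrenfeucht's Lemma. Thus some $h_2 \in H$ fixes $a$ and $c$ and moves $gc$. Then $h_1h_2$ agrees with $h_0$ at $a$, fixes $c$ and moves $gc$, so the commutator formed with it moves $c$. \qed

\bigskip

{\sc Lemma 1.4}: {\em Suppose that $g$ is mixed and $D \in M$. Then there is $e^* > I$ such that for every $s < e^*$ there is $s^* \sim_D s$ with $gs^* = s^*$.}

\bigskip

{\it Proof}. Fix $a > I$. Let $Z$ be an $\MM$-finite set such that $(j,u) \in (Z)_t$ iff $\varphi_j((D,t),u)$, whenever $j < \omega$ and $t,u < a$. Choose $e^*$, with $I < e^* < a$, so that $(Z)_t$ and $(gZ)_t$ agree below $e^*$ for all $t < e^*$.

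Let $s < e^*$. The set $(Z)_s$ agrees with its image under $g$ below some $e$, where $I < e < e^*$, and we may take $e$ to be fixed by $g$. Then $g$ fixes $P = (Z)_s \cap [0,e)$. Let $s^* \leq s$ be the least $t$ such that $(Z)_t \cap [0,e) = P$. Its image $gs^*$ is the least $t$ such that $(gZ)_t \cap [0,e) = P$, which is again $s^*$. Finally, $(D,s^*) \equiv_{e'} (D,s)$ for all small $e'$. \qed

\bigskip

{\bf \S2.\@ The Generation Theorem and its Consequences.} Here is the main result. No attempt has been made to lower the constant.

\bigskip

{\sc Theorem 2.1}: {\em Suppose that $g \in G$, $g \neq 1$ and $I = \ifix(g)$. Then every $f \in G_{(I)}$ is a product of $96$ factors, each conjugate in $G_{(I)}$ to $g$ or to $g^{-1}$.}

\bigskip

The proof follows the movement of a single element under a product of conjugates.

\bigskip

{\sc Definition 2.2}: A {\bf word} is a sequence $w = (g_1,\ldots,g_m)$ of mixed automorphisms. Its {\bf value} is $\overline w = g_m \cdots g_1$, and its {\bf inverse} is $w^{-1} = (g_m^{-1},\ldots,g_1^{-1})$. Given $B \in M$, which is suppressed in the notation, we write $x \ar{w} y$ if there are $h_1,\ldots,h_m \in H_B$ such that
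$$
y = (h_mg_mh_m^{-1}) \cdots (h_1g_1h_1^{-1})\,x.
$$

\bigskip

Arrows compose when words are concatenated, and $x \ar{w} y$ iff $y \ar{w^{-1}} x$. If $x \ar{w} y$, then $hx \ar{w} hy$ for each $h \in H_B$, and $t(x) \ar{w} t(y)$ for each Skolem term $t$. For a word with one letter $g$, we have $x \ar{g} y$ iff $(x,y) \sim_B (z,gz)$ for some $z$.

Three lemmas are needed. The first gives control over elements close to $I$. The second moves an arbitrary element into a list that is fixed in advance, at an index close to $I$. The third combines the other two.

\bigskip

{\sc Lemma 2.1.1}: {\em Suppose that $w = (g_1,g_2)$ is a word and $B,D \in M$. Then there are $D^+ \in M$ and $e^* > I$ such that $(D,r) \ar{w} (\overline wD,r')$ whenever $r,r' < e^*$ and $r \sim_{D^+} r'$.}

\bigskip

{\sc Lemma 2.1.2}: {\em Suppose that $w = (g_1,\ldots,g_5)$ is a word, $g_1$ is descending and $B,C \in M$. Then there is $\Omega \in M$ such that the following holds for all small $e$. For every $x \in M$ there is $r < 2_7(e)$ such that
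$$
x \ar{w} \Omega(r) \quad \mbox{and} \quad (C,x) \equiv_e (\overline wC,\Omega(r)).
$$}

{\sc Lemma 2.1.3}: {\em Suppose that $w = (g_1,\ldots,g_{12})$ is a word, $g_7^{-1}$ and $g_8$ are descending, and $B \in M$. Then there are $Y \sim Y'$ such that $x \ar{w} y$ whenever $(Y,x) \sim (Y',y)$.}

\bigskip

We first derive the theorem from Lemma~2.1.3, and then derive that lemma from Lemmas~2.1.1 and~2.1.2. Those two are proved in \S4.

\bigskip

{\it Proof of Theorem 2.1}. By Lemmas~1.3 and~1.2, there is a mixed, descending $g_0$ that is either a commutator $g^{-1}h^{-1}gh$, with $h \in H$, or the inverse of one. Define the continuous map $\pi : H^{12} \to H$ by $\pi(h_1,\ldots,h_{12}) = g_{12} \cdots g_1$, where
$$
g_l = h_lg_0^{-1}h_l^{-1} \ \ (l \leq 7), \qquad g_l = h_lg_0h_l^{-1} \ \ (l \geq 8).
$$
The sets $H_Bh_1 \times \cdots \times H_Bh_{12}$ form a basis for $H^{12}$. By Lemma~2.1.3, the image of such a set is dense in a nonempty open set $\{f \in H : fY = Y'\}$. Therefore the preimage of a closed nowhere dense set is nowhere dense, and the range $P$ of $\pi$ is not meager.

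The set $P$ is analytic, so it has the Baire property. By Pettis's Theorem, $P^{-1}P$ is a neighborhood of the identity \cite[Ths.~21.6 and~9.9]{kec}. Say $H_a \subseteq P^{-1}P$. Since $P$ is closed under conjugation in $H$, also $H_{a'} \subseteq P^{-1}P$ whenever $a' \sim a$.

Let $f \in H$, and choose $e > I$ with $a \equiv_{2_3(e)} fa$. For each $n < \omega$, the least $a'$ with $a' \equiv_{n,e} a$ is definable from a parameter below $2_2(e)$. By Lemma~1.1(2), it satisfies $(a,a') \equiv_e (fa,a')$. Recursive saturation now gives $a' \equiv_e a$ such that $(a,a') \equiv_e (fa,a')$. So $a' \sim a$, and some $h \in H_{a'}$ has $ha = fa$. Then
$$
f = h \cdot h^{-1}f \in H_{a'}H_a \subseteq P^{-1}PP^{-1}P.
$$
Thus $f$ is a product of $48$ conjugates of $g_0^{\pm 1}$, each of which is a product of two conjugates of $g^{\pm 1}$. \qed

\bigskip

{\it Proof of Lemma 2.1.3}. Split $w$ into $w_0 = (g_1,g_2)$, $w_1 = (g_3,\ldots,g_7)$ and $w_2 = (g_8,\ldots,g_{12})$. Let $k_0 = \overline w_0$ and $k = \overline w_1\overline w_0$.

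Lemma~2.1.2, applied to $w_2$, gives $\Omega_2$ such that for every $x$ and every $e > I$ there is $r < e$ with $x \ar{w_2} \Omega_2(r)$. Let $C = (B,\Omega_2)$. Apply the same lemma to $w_1^{-1}$ and $kC$, obtaining $\Omega_1$. Let $\Omega_0 = k_0^{-1}\Omega_1$, and apply Lemma~2.1.1 to $w_0$ and $\Omega_0$, obtaining $D^+$ and $e^*$.

Fix $e > I$ so small that, with $e_1 = 2_7(e)$, the following hold.
\begin{itemize}
\item[(E1)] For every $z$ there is $r < e_1$ such that $\Omega_1(r) \ar{w_1} z$ and $(kC,z) \equiv_e (k_0C,\Omega_1(r))$.
\item[(E2)] $e_1 < e^*$ and $k^{-1}e_1 < e^*$.
\item[(E3)] If $r < e_1$, then $k^{-1}r \sim_{D^+} r$ and $(k_0C,\Omega_1,r) \equiv_e (kC,k\Omega_0,r)$.
\end{itemize}
Here (E3) comes from Lemma~1.1(4), since $kk_0^{-1}$ sends $(k_0C,\Omega_1)$ to $(kC,k\Omega_0)$. Let
$$
V = (B,\Omega_1,D^+,e_1), \qquad Y = k^{-1}V.
$$

{\it Claim}: For every $x$ there is $b$ such that $(C,b) \equiv_{k^{-1}e} (C,x)$ and such that $b \ar{w_0w_1} z$ whenever $(Y,x) \sim (V,z)$. (Here $w_0w_1$ is $w_0$ followed by $w_1$.)

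\smallskip

To prove it, let $r$ be given by (E1) for the element $kx$, and let $b = \Omega_0(k^{-1}r)$. By (E1) and (E3),
$$
(kC,kx) \equiv_e (k_0C,\Omega_1(r)) \equiv_e (kC,(k\Omega_0)(r)).
$$
Applying $k^{-1}$ gives $(C,x) \equiv_{k^{-1}e} (C,b)$. Now suppose that $(Y,x) \sim (V,z)$. Then $z = hkx$ for some $h \in H_V$. It follows that $\Omega_1(hr) \ar{w_1} z$, that $hr < e_1$, and that $hr \sim_{D^+} r \sim_{D^+} k^{-1}r$. By (E2) and the choice of $D^+$, we have $(\Omega_0,k^{-1}r) \ar{w_0} (\Omega_1,hr)$. Hence $b \ar{w_0} \Omega_1(hr)$, and the claim follows.

\smallskip

Choose $e_2 > I$ with $2_3(e_2) \leq k^{-1}e$, and then $r_2 < e_2$ with $V \ar{w_2} \Omega_2(r_2)$. Let $Y' = \Omega_2(r_2)$. Then $Y \sim V \sim Y'$.

Suppose that $(Y,x) \sim (Y',y)$, and let $b$ be as in the claim. By Lemma~1.1(1) and~(2), there is $V'$ such that
$$
(C,b,V,r_2) \equiv_{e_2} (C,x,V',r_2).
$$
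Let $h \in H$ send the first tuple to the second. It fixes $B$, $\Omega_2$ and $r_2$, and hence $Y'$. Therefore $V' \ar{w_2} Y'$. Let $f$ be a product of conjugates witnessing this arrow, and let $z = f^{-1}y$. Then $z \ar{w_2} y$, and
$$
(V,h^{-1}z) \sim (V',z) \sim (Y',y) \sim (Y,x).
$$
The claim gives $b \ar{w_0w_1} h^{-1}z$. Applying $h$, we get $x \ar{w_0w_1} z$, and so $x \ar{w} y$. \qed

\bigskip

In the remainder of this section the cut $I$ is allowed to vary.

\bigskip

{\sc Corollary 2.3}: {\em Suppose that $\Gamma$ is a nontrivial subnormal subgroup of $G$, and let $I = \bigcap\{\ifix(g) : g \in \Gamma\}$. Then $I$ is an exponentially closed cut, it is invariant under the normalizer of $\Gamma$, and $\Gamma$ is either $G_{(I)}$ or $G_{(>I)}$.}

\bigskip

{\it Proof}. The first two assertions are immediate. Call a subgroup {\bf full} if it contains $G_{(\ifix(g))}$ whenever it contains $g \neq 1$. The group $G$ is full, and by Theorem~2.1 a normal subgroup of a full group is full. So $\Gamma$ is full.

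If $\ifix(g) = I$ for some $g \in \Gamma$, then $\Gamma = G_{(I)}$. Otherwise $\Gamma \subseteq G_{(>I)}$. In that case, let $f \in G_{(>I)}$ fix $[0,e]$ pointwise, where $e > I$. Some $g \in \Gamma$ has $e \notin \ifix(g)$, and then $f \in G_{(\ifix(g))} \subseteq \Gamma$. \qed

\bigskip

Taking $\Gamma$ to be normal, we obtain Kaye's conjecture.

\bigskip

{\sc Corollary 2.4}: {\em Suppose that $\MM \models \pa$ is countable and recursively saturated, and that $\Gamma$ is a nontrivial subgroup of $G = \Aut(\MM)$. The following are equivalent$:$
\begin{itemize}
\item[(1)] $\Gamma$ is normal in $G$.
\item[(2)] There is an invariant, exponentially closed cut $I$ such that $\Gamma = G_{(I)}$ or $\Gamma = G_{(>I)}$. \qed
\end{itemize}}

\bigskip

{\sc Corollary 2.5}: {\em Suppose that $I$ is an exponentially closed cut. Then$:$
\begin{itemize}
\item[(1)] $G_{(>I)}$ is the largest proper normal subgroup of $G_{(I)}$, so $G_{(I)}/G_{(>I)}$ is simple.
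\item[(2)] Every element of $G_{(I)}$ is a product of $48$ commutators of elements of $G_{(I)}$. In particular, $G = G_{(\omega)}$ is perfect.
\end{itemize}}

\bigskip

{\it Proof}. (1) The subgroup $G_{(>I)}$ is proper by Smory\'nski's theorem. By Theorem~2.1, any element outside it normally generates $G_{(I)}$.

(2) Given $f \neq 1$ in $G_{(I)}$, apply the proof of Theorem~2.1 with $g = f$. It writes $f$ as a product of $48$ commutators in $G_{(\ifix(f))}$. \qed

\bigskip

{\sc Corollary 2.6}: {\em If $\MM \models \Th({\mathbb N})$, then the normal subgroups of $G$ are exactly $\{1\}$, $G_{(>\omega)}$ and $G$. Both $G_{(>\omega)}$ and $G/G_{(>\omega)}$ are simple.}

\bigskip

{\it Proof}. By Corollaries~2.3 and~2.5, it suffices to show that no cut $J \neq \omega$ is invariant under $G_{(>\omega)}$. Take $a \notin J$ and a nonstandard $b \in J$. The type of $a$ is finitely satisfiable by standard numbers, so some $a' < b$ realizes it. Then $a$ and $a'$ are in the same $G$-orbit, so $a \equiv_e a'$ for some nonstandard $e$. Choose a nonstandard $c$ with $2_c(c) < e$, and let $I = \sup\{2_m(c) : m < \omega\}$. By Lemma~1.1(3), some member of $G_{(I)} \subseteq G_{(>\omega)}$ sends $a$ to $a'$. \qed

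\bigskip

{\bf \S3.\@ Thick Relations.} This section contains the counting theorem behind Lemma~2.1.2. The cut $I$ plays no part in it. The word ``finite'' means $\MM$-finite, and counting is done in $\MM$. Probability measures are rational-valued, and a probability space consists of the points of positive measure. We fix a nonstandard $N$.

\bigskip

{\sc Definition 3.1}: Suppose that $f \in G$ fixes $N$, that $K \preccurlyeq \MM$, and that $X$ is finite. A relation $R \subseteq X \times fX$ is $f$-{\bf thick over} $K$ if, for every sequence $F \in K$ of $N$ elements of $X$, there are $c < c' < N$ such that $(F(c),(fF)(c')) \in R$.

\bigskip

{\sc Theorem 3.2}: {\em Suppose that $f_1,\ldots,f_4 \in G$ fix $N$, and that $K_0 \preccurlyeq K_1 \preccurlyeq \cdots \preccurlyeq K_6 \preccurlyeq \MM$ satisfy $f_l^{\pm 1}K_j \subseteq K_{j+1}$ for all $l$ and all $j < 6$. Suppose that $X_0,\ldots,X_4$ are nonempty finite sets, $X_l = f_lX_{l-1}$, and $R_l \subseteq X_{l-1} \times X_l$ is $f_l$-thick over $K_6$. Suppose also that $N$ and all the $X_l$ and $R_l$ are in $K_0$.

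Then there is $T \subseteq X_4$ such that $T \in K_0$, $|T| \leq 2_3(N)$, and every $x_0 \in X_0$ begins a path $x_0\,R_1\,x_1\,R_2\,x_2\,R_3\,x_3\,R_4\,x_4$ with $x_4 \in T$.}

\bigskip

The point is that the bound on $|T|$ does not depend on $|X_0|$. The proof uses the following constants, which are definable from $N$:
$$
A = 4^{N+1}, \qquad \kappa_0 = A^2, \qquad \kappa_{j+1} = \kappa_j^A, \qquad p_j = \kappa_{j+1}^{24} = \kappa_j^{24A}.
$$
Each of the sequences $\kappa_j$ and $p_j$ grows fast enough that the product of its terms up to any given one is at most the square of that term.

Let $(X,\mu)$ and $(X',\mu')$ be finite probability spaces, and let $R \subseteq X \times X'$. A {\bf kernel on} $R$ is a nonnegative, rational-valued function $U$ on $X \times X'$ that vanishes off $R$ and has mean $1$. Define $\|U\|$ by
$$
\|U\|^4 = \EE_{x,x' \in X}\,\EE_{y,y' \in X'}\,U(x,y)U(x,y')U(x',y)U(x',y').
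$$
A {\bf sparse system} is a finite sequence $E = (E_1,\ldots,E_L)$ of subsets of $X \times X'$ such that $E_j$ has measure at most $\kappa_j^{-6}$, has at most $2^{p_j^2}$ distinct rows, and has at most $2^{p_j^2}$ distinct columns.

\bigskip

{\sc Lemma 3.2.1}: {\em Either there is a kernel $U$ on $R$ with $\|U\| < p_0$, or $R$ is contained in the union of a sparse system.}

\bigskip

{\sc Lemma 3.2.2}: {\em Suppose that $f \in G$ fixes $N$, and that $E$ is a sparse system for the spaces $(X,\mu)$ and $(fX,f\mu)$. Then there is a sequence $F$ of $N$ elements of $X$ such that
$$
(F(c),(fF)(c')) \notin E_j \quad \mbox{for all $j$ and all } c < c' < N.
$$
Moreover, $F$ is definable from $N$ and the elements $f^v(X,\mu,E)$, for $-4 \leq v \leq 4$.}

\bigskip

{\it Proof of Theorem 3.2}. The two lemmas have the following consequence.
\begin{itemize}
\item[$(*)$] If $j \leq 1$ and $\mu \in K_j$ is a probability measure on a subset of $X_{l-1}$, then for the measures $\mu$ and $f_l\mu$ there is a kernel $U \in K_{j+1}$ on $R_l$ with $\|U\| < p_0$.
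\end{itemize}
Here $R_l$ is restricted to the supports of the measures. If $(*)$ failed, then by elementarity some sparse system in $K_{j+1}$ would cover this restriction. Lemma~3.2.2 would then give $F \in K_{j+5}$, contradicting thickness.

Let $\varepsilon = 1/(16p_0^6)$. We next prove:
\begin{itemize}
\item[$(**)$] If $l \in \{1,3\}$ and $\mu \in K_0$ is a probability measure on a subset of $X_{l-1}$, then there is $z \in X_{l+1}$ such that $\{x : \exists y\,[x\,R_l\,y\,R_{l+1}\,z]\}$ has $\mu$-measure at least $\varepsilon$.
\end{itemize}
Let $\nu = f_l\mu$, and let $U_1 \in K_1$ be given by $(*)$ for $\mu$. Put $\rho(y) = \EE_xU_1(x,y)$. Then $\EE_\nu\rho = 1$, and by Cauchy--Schwarz $\EE_\nu\rho^2 \leq \|U_1\|^2 \leq p_0^2$. Hence $S = \{y : \rho(y) \geq 1/2\}$ satisfies
$$
1/2 \leq \EE_\nu[\rho 1_S] \leq p_0\,\nu(S)^{1/2}.
$$
Let $\mu_1 \in K_1$ be $\nu$ conditioned on $S$. Computed for $\mu$ and $\mu_1$, the value of $\|U_1\|^4$ is at most $\nu(S)^{-2}p_0^4 \leq 16p_0^8$.

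Let $U_2$ be the kernel on $R_{l+1}$ given by $(*)$ for $\mu_1$, and put
$$
\Lambda(x,z) = \EE_{y}\,U_1(x,y)U_2(y,z),
$$
where $y$ is distributed according to $\mu_1$. Since $\rho \geq 1/2$ on $S$, we have $\EE\Lambda \geq 1/2$. By Cauchy--Schwarz,
$$
\EE\Lambda^2 = \EE_{y,y'}\big[\EE_xU_1(x,y)U_1(x,y') \cdot \EE_zU_2(y,z)U_2(y',z)\big] \leq 4p_0^4 \cdot p_0^2.
$$
So $\Lambda$ is positive on a set of measure at least $(\EE\Lambda)^2/\EE\Lambda^2 \geq \varepsilon$. Averaging over $z$ gives $(**)$.

By elementarity, $(**)$ holds for all probability measures $\mu \in M$. By the Minimax Theorem and the case $l = 1$, there is a probability measure $\nu \in K_0$ on a subset of $X_2$ such that, for each $x_0 \in X_0$, the set of points reached from $x_0$ through $R_1,R_2$ has measure at least $\varepsilon$.

For $T \subseteq X_4$, let $S_T$ be the set of points of $X_2$ from which $T$ is reached through $R_3,R_4$. Choose $T \in K_0$ maximizing $\nu(S_T) - \varepsilon^2|T|/2$. Comparison with the empty set shows that $|T| \leq 2\varepsilon^{-2} \leq 2_3(N)$. Suppose that $\nu(X_2 \setminus S_T) \geq \varepsilon$. Then $(**)$, applied to $\nu$ conditioned on $X_2 \setminus S_T$, gives a point whose addition to $T$ increases $\nu(S_T)$ by at least $\varepsilon^2$. This contradicts maximality. So $\nu(X_2 \setminus S_T) < \varepsilon$, and every $x_0 \in X_0$ reaches $S_T$. \qed

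\bigskip

{\it Proof of Lemma 3.2.1}. The lemma is an arithmetical statement, and the proof works for every $N \geq 10$. Real numbers enter only through the minimum of a polynomial on a simplex and the singular value decomposition of a matrix. The proof can therefore be carried out in $\aca$, which is conservative over $\pa$ \cite[\S IX.1]{sim}.

Assume that $R \neq \varnothing$ and that the first alternative fails. Let $U$ minimize $Q = \|U\|^4$ among the real-valued kernels on $R$. Rational kernels are dense among these, so $Q \geq p_0^4$. Write
$$
U(x,y) = \sum_{l \geq 1}\sigma_lu_l(x)v_l(y),
$$
where $\sigma_1 \geq \sigma_2 \geq \cdots > 0$ and the $u_l$ and $v_l$ are orthonormal in $L^2(\mu)$ and $L^2(\mu')$, respectively. Then $Q = \sum_l\sigma_l^4$. Let
$$
W(x,y) = Q^{-1}\,\EE_{x',y'}U(x,y')U(x',y')U(x',y) = \sum_l\theta_lu_l(x)v_l(y),
$$
where $\theta_l = \sigma_l^3/Q$. Since $\sigma_l^4 \leq Q/l$, we have $\theta_l \leq p_0^{-1}l^{-3/4}$.

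For any kernel $U'$ on $R$, the derivative of $\|\cdot\|^4$ at $U$ in the direction $U' - U$ is $4Q(\EE[WU'] - 1)$, and this is nonnegative by minimality. Taking $U'$ concentrated at a single point shows that $W \geq 1$ on $R$.

Write $W$ as a finite sum $W_1 + \cdots + W_L$, where $W_1$ consists of the terms with $l \leq p_1$, and $W_j$, for $j \geq 2$, of the terms with $p_{j-1} < l \leq p_j$. The bound on $\theta_l$ gives
$$
\EE W_j^2 \leq 3p_{j-1}^{-1/2} = 3\kappa_j^{-12} \qquad (j \geq 1).
$$

Fix $j$. Call $x$ exceptional if $|u_l(x)| > p_j$ for some $l \leq p_j$. The exceptional points have measure at most $1/p_j$. Put them into one class, and classify the other points by the integers $\lfloor p_j^3u_l(x) \rfloor$, for $l \leq p_j$. There are at most $(2p_j^4+1)^{p_j} + 1 \leq 2^{p_j^2}$ classes. Partition $X'$ likewise, using the $v_l$. On a product of two nonexceptional classes, $W_j$ varies by at most $2/p_j \leq 2^{-j-1}$.

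Let $E_j$ be the union of those products of classes that have an exceptional factor or contain a point at which $W_j \geq 2^{-j}$. By Chebyshev's inequality, its measure is at most
$$
2/p_j + 4^{j+1} \cdot 3\kappa_j^{-12} \leq \kappa_j^{-6}.
$$
So the $E_j$ form a sparse system. At each point of $R$ we have $W \geq 1$, hence $W_j \geq 2^{-j}$ for some $j$. Thus the system covers $R$. \qed

\bigskip

{\it Proof of Lemma 3.2.2}. We build a tree of subsets of $X$, thin it out twice, and then choose $N$ paths through it. At each step we take into account what the preceding step produced at $fX$ and at $f^{-1}X$. All recursions are carried out in $\MM$, over all $j \in M$, and the least available choice is always made. The images of our objects under $f$ and $f^{-1}$ are called {\bf forward} and {\bf backward}, respectively. They obey the same numerical bounds as the originals, because $f$ fixes $N$.

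Put $E_j = \varnothing$ for $j > L$. Let $\PP_j$ be the partition of $X$ that identifies two points if, for $1 \leq l \leq j$, they have the same row in $E_l$ and the same column in $(f^{-1}E)_l$. Thus $\PP_0 = \{X\}$ and $|\PP_j| \leq 2^{p_j^3}$. The members of $\PP_j$ are the {\bf cells of level} $j$. A cell $a$ of level $j \geq 1$ is a child of the cell $a^-$ of level $j-1$ containing it. Observe that $E_j$ is a union of products of a cell and a forward cell, both of level $j$.

Let $\Phi = \sum_j\kappa_j^5 1_{E_j}$, so that $\EE\Phi < 1$. Write $\Phi(a,b)$ for the mean of $\Phi$ on $a \times b$, and similarly for $f^{-1}\Phi$. Let $a$ have level $j \geq 1$. We say that $b$ {\bf forbids} $a$ if either
\begin{itemize}
\item $b$ is a forward cell of level $j-1$ and $\Phi(a,b) > \kappa_j\Phi(a^-,b)$, or
\item $b$ is a backward cell of level $j$ and $(f^{-1}\Phi)(b,a) > \kappa_j(f^{-1}\Phi)(b,a^-)$.
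\end{itemize}
By Markov's inequality, the children of a given cell that are forbidden by a given $b$ have conditional measure at most $1/\kappa_j$.

We use the following fact, which comes from independent sampling and a union bound.
\begin{itemize}
\item[(S)] If each of $m$ events has probability at most $\delta$ and $m\binom{n}{d}\delta^d < 1$, then there is a list of $n$ points, with repetitions allowed, that has fewer than $d$ entries in each event.
\end{itemize}

{\it The first thinning}. For each cell of level $j-1$, apply (S) to its children, with one event for each $b$. There are at most $2^{p_j^4}$ events. Take $\delta = 1/\kappa_j$, $d = p_j^4$ and $n = d\kappa_j^{1/2}$. Then $\binom{n}{d}\delta^d \leq (3\kappa_j^{-1/2})^d < 2^{-d}$. We get a list of at most $p_j^5$ children, of which each $b$ forbids a fraction less than $\kappa_j^{-1/2}$. The cells reached from $X$ through these lists form the {\bf first tree}. It has at most $p_j^{10}$ cells of level $j$.

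\smallskip

{\it The second thinning}. For $c < N$ and $j \geq 1$, let
$$
n_{j,c} = \kappa_{j-1}^{4^{c+1}} \leq \kappa_j^{1/4}.
$$
For each cell of level $j-1$ in the first tree, apply (S) to the uniform measure on its list. This time use only those $b$ that lie in the forward or backward first tree. There are at most $p_j^{11} = \kappa_j^{264A}$ of them. Take $\delta = \kappa_j^{-1/2}$, $n = n_{j,c}$ and $d = 1100A$. Then $m(n\delta)^d \leq \kappa_j^{264A-275A} < 1$. We get a list of $n_{j,c}$ children, of which each such $b$ forbids fewer than $1100A$ entries. For each $c$, the cells reached from $X$ through these lists form the $c$-th {\bf second tree}. It is contained in the first tree and has at most $n_{j,c}^2$ cells of level $j$.

\smallskip

{\it The paths}. For each $c < N$, choose a path $X = a_0 \supseteq a_1 \supseteq \cdots$ through the $c$-th second tree so that, for $j \geq 1$, the cell $a_j$ is not forbidden
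\begin{itemize}
\item[(P1)] by any cell of level $j-1$ in any of the forward second trees, or
\item[(P2)] by any cell of level $j$ in a backward second tree of index less than $c$.
\end{itemize}
There are at most $N\kappa_{j-1}$ cells in (P1) and at most $N\kappa_{j-1}^{2 \cdot 4^c}$ in (P2). Together they exclude at most
$$
2200NA\,\kappa_{j-1}^{2 \cdot 4^c} < \kappa_{j-1}^{4 \cdot 4^c} = n_{j,c}
$$
entries of the list attached to $a_{j-1}$, so $a_j$ can be chosen. A definable decreasing sequence of nonempty finite sets is eventually constant. Let $F(c)$ be the least point lying in all the $a_j$.

\smallskip

The cells are definable from $N$ and the $f^v(X,\mu,E)$ with $-1 \leq v \leq 0$. The first tree requires $-2 \leq v \leq 1$, the second trees require $-3 \leq v \leq 2$, and $F$ requires $-4 \leq v \leq 3$. This proves the assertion about definability.

Let $c < c' < N$. Let $a_j$ be the cell of level $j$ containing $F(c)$, and let $b_j$ be the forward cell of level $j$ containing $(fF)(c')$. Since $b_{j-1}$ is in the forward second tree of index $c'$, (P1) gives
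$$
\Phi(a_j,b_{j-1}) \leq \kappa_j\Phi(a_{j-1},b_{j-1}).
$$
The sequence $fF$ results from the same construction with all data shifted by $f$. In that construction, the backward second trees are our second trees, and the role of $f^{-1}\Phi$ is played by $\Phi$. Since $c < c'$, its condition (P2) gives
$$
\Phi(a_j,b_j) \leq \kappa_j\Phi(a_j,b_{j-1}).
$$
By induction in $\MM$, for $j \geq 1$ we have $\Phi(a_j,b_j) \leq (\kappa_1 \cdots \kappa_j)^2\,\EE\Phi < \kappa_j^5$. If $(F(c),(fF)(c'))$ were in $E_j$, then $a_j \times b_j \subseteq E_j$, and so $\Phi(a_j,b_j) \geq \kappa_j^5$. \qed

\bigskip

{\bf \S4.\@ Realizing Paths.} We return to the cut $I$ and prove Lemmas~2.1.1 and~2.1.2. The relation $\ar{g}$ is not definable in $\MM$. The next lemma provides a sufficient condition for it that can be met by recursive saturation.

\bigskip

{\sc Lemma 4.1}: {\em Suppose that $g$ is mixed and $B,\Omega \in M$. Then there is $e^* > I$ with the following property. If $s < e^*$, $e > I$, $F = \Omega(s)$, $F' = (g\Omega)(s)$ and
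$$
(B,x,y) \equiv_e (B,F(c),F'(c')) \quad \mbox{for all } c < c' < e,
$$
then $x \ar{g} y$.}

\bigskip

{\it Proof}. Let $e^*$ be given by Lemma~1.4 for $D = (B,\Omega,g\Omega)$. Given $s < e^*$, choose $h \in H_D$ such that $g$ fixes $hs$. Then
$$
g(hF) = g(\Omega(hs)) = (g\Omega)(hs) = hF'.
$$
Choose a fixed point $m$ of $g$ with $I < m < he$, and a point $c < m$ that $g$ moves. After replacing $c$ by $m-c$ if necessary, we have $c < gc \leq m$. Let $z = (hF)(c)$, so that $gz = (hF')(gc)$. Then
$$
(z,gz) = h\big(F(h^{-1}c),F'(h^{-1}gc)\big)
$$
and $h^{-1}c < h^{-1}gc < e$. Hence $(z,gz) \sim_B (x,y)$. \qed

\bigskip

{\it Proof of Lemma 2.1.1}. Let $D_0 = D$, $D_1 = g_1D_0$, $D_2 = g_2D_1$ and $D^+ = (B,D_0,D_1,D_2)$. Fix $a > I$. For $l = 1,2$, choose $\Omega_l$ so that, for $s < a$, the sequence $\Omega_l(s)$ is obtained from the sequence $s$ by replacing each term $z$ with $(D_{l-1},z)$. For $s < g_la$, the sequence $(g_l\Omega_l)(s)$ is obtained in the same way with $D_l$ in place of $D_{l-1}$. Choose $e^* > I$ so that $2_2(e^*)$ is less than $a$, $g_1a$, $g_2a$ and the two bounds that Lemma~4.1 gives for $g_l,B,\Omega_l$.

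Suppose that $r,r' < e^*$ and $r \sim_{D^+} r'$. Choose $e$ such that $I < e < e^*$ and $(D^+,r) \equiv_{2_5(e)} (D^+,r')$. Fix $n < \omega$, and color pairs by $\chi(y,z) = \tau_{n,e}(D^+,y,z)$. There are at most $q = 2^{ne}$ colors. As in the Erd\H{o}s--Rado proof of Ramsey's Theorem, define $z_j$, for $j < qe$, to be the least $z$ such that $\chi(z_i,z) = \chi(z_i,r)$ for all $i < j$. Each $z_j \leq r$.

The sequence of the $z_j$ is definable from $D^+$, $e$ and the list of the colors $\chi(z_j,r)$. This list has a code below $2_4(e)$. It follows from the choice of $e$ that $\chi(z_j,r') = \chi(z_j,r)$ for all $j$. By the pigeonhole principle, there is a subsequence $s$ of length $e$ on which this color is constant. Each pair $(s(c),s(c'))$ with $c < c' < e$ has that same color.

Since $n$ was arbitrary, recursive saturation gives a sequence $s$ of length $e$, with terms at most $r$, such that for $z = s(0)$ and all $c < c' < e$,
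$$
(D^+,s(c),s(c')) \equiv_e (D^+,z,r) \equiv_e (D^+,z,r').
$$
Both $s$ and its reversal have codes below $2_2(e^*)$. Lemma~4.1, applied to $g_1$ and the reversal, gives $(D_0,r) \ar{g_1} (D_1,z)$. Applied to $g_2$ and $s$, it gives $(D_1,z) \ar{g_2} (D_2,r')$. \qed

\bigskip

{\it Proof of Lemma 2.1.2}. Fix $a > I$. As $g_1$ is descending, there is $d$ such that
$$
(g_1B,g_1C,g_1^2C,a) \ll d \quad \mbox{and} \quad g_1d \ll d.
$$
Let $D_j$ be a tuple listing the images of $(B,C,d)$ under all products of at most $j$ of the automorphisms $g_l^{\pm 1}$, and let $D = D_{11}$. Let $t_0,t_1,\ldots$ recursively list the $2$-ary Skolem terms. By recursive saturation there is $\Omega$ such that
$$
\Omega((j,v)) = t_j(D,v) \qquad (j < \omega, \ v < a).
$$
Then $(g_l\Omega)((j,v)) = t_j(g_lD,v)$ whenever $j < \omega$ and $v < g_la$.

Let $e > I$ be so small that $e_1 = 2_7(e)$ has the following properties for $1 \leq l \leq 5$:
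\begin{itemize}
\item $e_1$ is less than $a$, less than $g_la$, and less than the bound that Lemma~4.1 gives for $g_l,B,\Omega$;
\item $(D,u) \sim (g_lD,u)$ for all $u < e_1$.
\end{itemize}
All small $e$ qualify, by Lemma~1.1(4). Let $x \in M$ be arbitrary, and fix $n < \omega$ for the time being.

Let $Q_l$ be the set of pairs $(y,z)$ for which there is $s < e_1$ such that
\begin{equation}\tag{Q}
(B,y,z) \equiv_{n,e} \big(B,\Omega(s)(c),(g_l\Omega)(s)(c')\big) \quad \mbox{for all } c < c' < e.
\end{equation}
Membership in $Q_l$ depends only on $\tau_{n,e}(B,y,z)$. So $Q_l$ is definable from $B$, $e$ and an $\MM$-finite set $\Sigma_l \subseteq [0,2^{ne})$. Let
$$
u = (e,\tau_{n,e}(C,x),\Sigma_1,\ldots,\Sigma_5).
$$
Then $u < 2_3(e)$. Choose $f_l \in H$ such that $f_lD = g_lD$ and $f_lu = u$. The automorphism $f_l$ agrees with $g_l$ on the entries of $D_{11}$, and $f_l^{-1}$ agrees with $g_l^{-1}$ on the entries of $D_{10}$. Hence the models $K_j = \Scl(D_{5+j},u)$, for $j \leq 6$, satisfy $f_l^{\pm 1}K_j \subseteq K_{j+1}$ when $j < 6$. Let $N = 2_3(e)$. It is in $K_0$ and is fixed by each $f_l$. We claim:
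\begin{itemize}
\item[$(\dagger)$] If $F \in K_6$ is a sequence of length $N$, then $(F(c),(f_lF)(c')) \in Q_l$ for some $c < c' < N$.
\end{itemize}
Color the pairs $c < c' < N$ by $\tau_{n,e}(B,F(c),(f_lF)(c'))$. There are at most $q = 2^{ne}$ colors, and $N \geq q^{qe}$. By Ramsey's Theorem there is a homogeneous increasing sequence $\alpha$ of length $e$, and its code is below $2_5(e)$. Write $F = t(D,u)$, so that $f_lF = t(g_lD,u)$. Choose $j < \omega$ so that $t_j(y,(u,\alpha))$ is always the composite sequence $t(y,u) \circ \alpha$, and let $s = (j,(u,\alpha)) < e_1$. Then $\Omega(s) = F \circ \alpha$ and $(g_l\Omega)(s) = (f_lF) \circ \alpha$. Thus $s$ witnesses that $(F(\alpha(0)),(f_lF)(\alpha(1))) \in Q_l$, which proves $(\dagger)$. Taking $F$ constant, we see that $(z,f_lz) \in Q_l$ for every $z \in K_6$.

Let $C_0 = C$ and $C_l = g_lC_{l-1}$, and for $l \leq 5$ let
$$
V_l = \{y \in M : (C_l,y) \equiv_{n,e} (C,x)\}.
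$$
This set is definable from $C_l$ and $u$, and $f_lV_{l-1} = V_l$. Put $X_1 = V_1 \cap [0,d]$.

The first letter of the word is used to reach the finite set $X_1$: every member of $V_0$ has a $Q_1$-successor in $X_1$. For otherwise the least counterexample $z$ is in $\Scl(B,C,g_1C,d,u) \subseteq K_0$. Then
$$
f_1z \in \Scl(g_1B,g_1C,g_1^2C,g_1d,u),
$$
so $f_1z < d$ by the choice of $d$. Since $f_1z \in V_1$ and $(z,f_1z) \in Q_1$, this is a contradiction. In particular, $x$ has a $Q_1$-successor $x_1 \in X_1$.

For $2 \leq l \leq 5$, let
$$
X_l = f_lX_{l-1} = V_l \cap [0,g_l \cdots g_2d], \qquad R_l = Q_l \cap (X_{l-1} \times X_l).
$$
These sets are in $K_0$, and by $(\dagger)$ the relation $R_l$ is $f_l$-thick over $K_6$. Apply Theorem~3.2 to $f_2,\ldots,f_5$. We get $T \subseteq X_5$, with $T \in K_0$ and $|T| \leq 2_6(e)$, and a path $x_1\,R_2\,x_2\,R_3\,x_3\,R_4\,x_4\,R_5\,x_5$ with $x_5 \in T$. For a suitable $j < \omega$, the $i$-th element of $T$ is $t_j(D,(u,i))$. Hence $x_5 = \Omega(r)$ for some $r < e_1$.

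Put $x_0 = x$. We have shown that for each $n < \omega$ there are $x_1,\ldots,x_5$ and $s_1,\ldots,s_5,r < e_1$ such that:
\begin{itemize}
\item for $1 \leq l \leq 5$, condition (Q) holds with $(y,z) = (x_{l-1},x_l)$ and $s = s_l$;
\item $x_5 = \Omega(r)$ and $(C,x) \equiv_{n,e} (\overline wC,x_5)$.
\end{itemize}
These conditions become stronger as $n$ increases. They form a recursive type in the finitely many parameters $x$, $e$, $B$, $C$, $\overline wC$, $\Omega$ and $g_l\Omega$. Take a realization. By Lemma~4.1, $x_{l-1} \ar{g_l} x_l$ for each $l$. Therefore $x \ar{w} \Omega(r)$ and $(C,x) \equiv_e (\overline wC,\Omega(r))$. \qed

\bigskip

With these two lemmas established, Theorem~2.1 and its corollaries are proved.

\end{document}
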